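\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vs}{\varsigma}

\title{Retracts and Sharper Characterisations of\\ Cofree Cartesian Differential Categories}
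\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemay gave two descriptions of cofree Cartesian differential categories that make no reference to a base category. One asks for completeness and a realisation condition in every degree, and the other for an algebra structure over the Faà di Bruno monad. We sharpen both, as consequences of a classification of the strictly larger class of retracts of cofree Cartesian differential categories. Over any commutative semiring, these retracts are exactly the Faà di Bruno constructions relative to a complemented natural idempotent, and they also have an internal description. A retract is cofree as soon as no non-zero differential linear map kills all differential constants. The infinitely many realisation conditions can be replaced by two axioms that involve derivatives of order at most two, and over the rationals by one of these. For Cartesian closed differential categories over the non-negative rationals, realisation in a single positive degree is enough.
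\end{abstract}

\tableofcontents

\section{Introduction}

Blute, Cockett, and Seely \cite{BCS} axiomatised the directional derivative as an operation $\D$ on the maps of a category with finite products and sums of maps. The resulting structures are the Cartesian differential categories (Definition \ref{def:cdc}). Cockett and Seely \cite{CS} discovered that forgetting $\D$ has a right adjoint, the Faà di Bruno construction $\F$, whose maps are sequences of formal higher derivatives. Other accounts of this adjoint are given in \cite{GL,L18}. Its values are, up to isomorphism, the \emph{cofree} Cartesian differential categories.

The problem of recognising these categories when no base is given was posed and solved by Lemay in \cite{L}. His main theorem \cite[Theorem 7.5]{L} says that $\bX$ is cofree exactly when three conditions hold: the maps with zero derivative have a unit $\vs$, the hom-sets are complete for an ultrametric defined from $\vs$, and $\bX$ has \emph{convenient differential constants}. The last condition is an infinite list. For each $n$, it asks that every symmetric $n$-linear differential constant arise as the $n$-th coefficient of a homogeneous map. Lemay also proved that $\bX$ is cofree exactly when the unit $\cN:\bX\to\F[\bX]$ has a retraction satisfying the associativity law of a monad algebra \cite[Theorem 8.3]{L}. He has since studied Taylor series at the origin by means of a similar ultrametric \cite{L24}, and treated the corresponding recognition problem for dagger categories \cite{L26}. To our knowledge, the two theorems of \cite{L} remain the best criteria for cofreeness of a Cartesian differential category.

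Our aim is to extend both theorems to a larger class of categories and, in doing so, to sharpen them. Dropping the associativity law leads to the \emph{retracts} of cofree Cartesian differential categories. These need not be cofree: linear maps and reduced formal power series both give counterexamples. In Section \ref{sec:rel} we build a Faà di Bruno construction $\F[\bA,e]$ relative to a natural idempotent $e$, which keeps formal derivatives only at the points fixed by $e$. Our main result (Theorem \ref{thm:main}) is that the retracts are exactly the categories $\F[\bA,e]$ with $e$ complemented, and that $\cN$ never has more than one retraction. The cofree categories are the case $e=1$. The theorem also recognises the retracts internally. In place of convenience it uses two axioms: maps that are $k$-linear in a variable have differential linear extensions (Definition \ref{def:ext}), and closed one-forms have primitives (Definition \ref{def:prim}).

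In Section \ref{sec:cofree} we return to cofreeness. Theorem \ref{thm:cofree} shows that these two axioms can replace Lemay's whole list of convenience conditions, and that over a $\bQ$-algebra the first axiom suffices. It also shows that a retract is cofree if and only if zero is the only differential linear map that kills all differential constants. As a result, the associativity law only has to be tested on one map for each object (Remark \ref{rem:assoc}). For Cartesian closed differential categories, which are the models of the differential $\lambda$-calculus, most of Lemay's hypotheses can simply be deleted (Theorem \ref{thm:closed}). Any infinite set of degrees will do, and over a $\bQ_{\geq0}$-algebra any one positive degree will do. Example \ref{ex:sharp} shows that this fails without closedness, that neither of our two axioms is redundant, and that no first-order axioms can take the place of completeness.

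Several ingredients are borrowed. Differential constant units are due to Lemay, as is the way one is extracted from a retraction \cite[Lemma 8.2]{L}. We also follow his strategy of proving that a canonical functor is bijective, which avoids composing Faà di Bruno sequences. Our Taylor metric is a variant of the metrics in \cite{L,L24}. The axiom on primitives is a form of Poincaré's lemma, which was studied for monoidal differential categories by Ehrhard \cite{E} and by Cockett and Lemay \cite{CL}. Reduced power series were shown to form a Cartesian differential category by Ikonicoff and Lemay \cite{IL}.

\section{Cartesian Differential Categories}

This section fixes notation and collects the rules of calculus that we use. Fuller treatments are in \cite{BCS,GL}. Throughout, $k$ is a commutative semiring, so subtraction is not available.

A \textbf{Cartesian left $k$-linear category} has finite products and $k$-modules as hom-sets, such that precomposition with any map and postcomposition with any projection are $k$-linear. A map is \textbf{$k$-linear} if postcomposition with it is. A \textbf{Cartesian $k$-linear functor} preserves the products and the module structures strictly. We write composition as juxtaposition and describe maps using variables, which stand for generalised elements. For example, $h(c,ax)$ denotes $h\circ(1\times a)$. We abbreviate $v_1,\dots,v_n$ to $\vec v$ and $av_1,\dots,av_n$ to $a\vec v$. We say that $h$ is \textbf{$a$-invariant in $x$} if $h(c,ax)=h(c,x)$.

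\begin{definition}\label{def:cdc}\cite{BCS,GL}
A \textbf{Cartesian $k$-differential category} is a Cartesian left $k$-linear category $\bX$ with operations $\D:\bX(X,Y)\to\bX(X\times X,Y)$ such that:
\begin{enumerate}[{\bf [CD.1]}]
\item $\D$ is $k$-linear;
\item $\D[f](x;v)$ is $k$-linear in $v$;
\item $\D[1](x;v)=v$ and $\D[\pi_j](x;v)=\pi_jv$;
\item $\D[\langle f_0,\dots,f_n\rangle]=\langle\D[f_0],\dots,\D[f_n]\rangle$;
\item $\D[gf](x;v)=\D[g](fx;\D[f](x;v))$;
\item $\D[\D[f]]((x,y);(0,z))=\D[f](x;z)$;
\item $\D[\D[f]]((x,y);(z,0))=\D[\D[f]]((x,z);(y,0))$.
\end{enumerate}
A \textbf{Cartesian $k$-differential functor} is a Cartesian $k$-linear functor commuting with $\D$. Retracts, retractions, and isomorphisms of Cartesian $k$-differential categories always refer to such functors.
\end{definition}

For $f:C\times X\to Y$, the partial derivative in $x$ is $\partial_xf(c,x;v)=\D[f]((c,x);(0,v))$. We call $c$ the \textbf{context}; it may consist of several variables or of none. Repeated differentiation in $x$ gives $\partial_x^nf(c,x;\vec v)$, written $\partial^nf(x;\vec v)$ when the context is empty. In an expression such as $\partial^n_xf(c,ax;\vec v)$, we differentiate first and substitute afterwards. The map $f$ is \textbf{$\D$-linear in $x$} if $\partial_xf(c,x;v)=f(c,v)$.

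\begin{lemma}\label{lem:rules}\cite[Section 4]{BCS}, \cite[Sections 2.2 and 3.1]{GL}
In a Cartesian $k$-differential category:
\begin{enumerate}[(i)]
\item The total derivative is the sum of the partial derivatives. The operation $\partial_x$ is $k$-linear and commutes with substitution and differentiation in the context. So it preserves $k$-linearity, $\D$-linearity, and symmetry in variables of the context.
\item A map that is $\D$-linear in a variable is $k$-linear in that variable.
\item $\partial_x^nf(c,x;\vec v)$ is symmetric in $\vec v$ and $\D$-multilinear in $\vec v$, that is, $\D$-linear in each $v_i$.
\end{enumerate}
\end{lemma}

We use these rules without comment. Expanding by multilinearity gives
\begin{equation}\label{eq:mixed}
\partial^nf\big((c,x);(c_1,x_1),\dots,(c_n,x_n)\big)=\sum_{S\subseteq\{1,\dots,n\}}\partial_c^{|S|}\partial_x^{n-|S|}f(c,x;\vec c_S;\vec x_{S'}),
\end{equation}
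where $S'$ is the complement of $S$ and $\vec c_S$ is the sublist indexed by $S$. Conversely, suppose we are given maps $h_{i,j}(c,x;c_1,\dots,c_i;x_1,\dots,x_j)$ in a Cartesian left $k$-linear category, which are $k$-multilinear and symmetric in each of the two lists. They \textbf{assemble} to the maps
\[h_n\big((c,x);(c_1,x_1),\dots,(c_n,x_n)\big)=\sum_Sh_{|S|,n-|S|}(c,x;\vec c_S;\vec x_{S'}).\]
These are symmetric and $k$-multilinear in the $n$ pairs, and $\D$-multilinear if the $h_{i,j}$ are. Evaluating $h_{i+j}$ on $(c_1,0),\dots,(c_i,0),(0,x_1),\dots,(0,x_j)$ returns $h_{i,j}$.

\begin{definition}
A \textbf{natural idempotent} of a Cartesian left $k$-linear category is a family of idempotents $e_X:X\to X$ such that $ef=fe$ for every map $f$. A \textbf{complement} of $e$ is a family of $k$-linear maps $\bar e_X:X\to X$ with $e+\bar e=1$ and $e\bar e=0$. We do not require $\bar e$ to be natural.
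\end{definition}

\begin{lemma}\label{lem:idem}
A natural idempotent $e$ is $k$-linear. It has at most one complement $\bar e$, which is idempotent, commutes with projections, and satisfies $\bar ee=0$. In a Cartesian $k$-differential category, if $e$ is $\D$-linear then so is $\bar e$.
\end{lemma}
\begin{proof}
Naturality with respect to the maps $\alpha\pi_0+\beta\pi_1$, for $\alpha,\beta\in k$, says that $e$ is $k$-linear. Naturality also gives $\bar ee=e\bar e=0$. If $e'$ is any complement of $e_X$, then
\[\bar e=\bar e(e+e')=\bar ee'=(e+\bar e)e'=e'.\]
This proves uniqueness at each object, and idempotence. Since $\bar e_X\times\bar e_Y$ is a complement of $e_{X\times Y}=e_X\times e_Y$, it equals $\bar e_{X\times Y}$. If $e$ is $\D$-linear, then differentiating $e+\bar e=1$ and $e\bar e=0$ shows that the $\D$-linear map $v\mapsto\D[\bar e](0;v)$ is a complement, so it equals $\bar e$.
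\end{proof}

\begin{definition}\cite[Definitions 6.1, 6.4, 7.1, and 7.3]{L}
Let $\bX$ be a Cartesian $k$-differential category. A \textbf{$\D$-constant} is a map $f$ with $\D[f]=0$. A \textbf{$\D$-constant unit} is a family of $\D$-constants $\vs_X:X\to X$ such that $\vs f=f=f\vs$ for all $\D$-constants $f$. When there is one, we say that:
\begin{enumerate}[(i)]
\item $\bX$ is \textbf{$\D$-constant complete} if each hom-set is a complete metric space for the following distance. The distance from $f$ to $g$ is $2^{-n}$ for the least $n$ with $\vs\,\partial^nf\neq\vs\,\partial^ng$, and $0$ if there is no such $n$. In particular, maps at distance $0$ must be equal.
\item $\bX$ is \textbf{convenient in degree $n$} if, for every $\D$-constant $h:X\times X^n\to Y$ that is symmetric and $k$-multilinear in its last $n$ variables, there is $f:X\to Y$ with $\vs\,\partial^mf=\delta_{mn}h$ for all $m$.
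\end{enumerate}
\end{definition}

Here $\delta_{mn}h$ means $h$ if $m=n$, and the zero map otherwise. Lemay also asks that $f$ in (ii) be unique, which is automatic in the presence of (i). A composite with a $\D$-constant factor is a $\D$-constant, and a $\D$-constant unit is unique and is a natural idempotent \cite[Lemmas 6.3 and 6.5]{L}.

\section{Cofree Cartesian Differential Categories}

We now recall the Faà di Bruno construction and Lemay's theorems, and then isolate a property of maps that are linear in one of their variables.

\begin{proposition}\label{prop:faa}\cite{CS}, \cite[Definition 3.6 and Theorem 3.12]{GL}
For a Cartesian left $k$-linear category $\bA$ there is a Cartesian $k$-differential category $\F[\bA]$ with the same objects and products of objects. A map $f_\bullet:X\to Y$ is a sequence of maps $f_n:X\times X^n\to Y$ of $\bA$, each symmetric and $k$-multilinear in its last $n$ variables. Linear combinations and tuples are formed termwise. Each identity or projection $a$ of $\bA$ gives the identity or projection $(a,a\pi_1,0,0,\dots)$, and
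\begin{align*}
(g_\bullet f_\bullet)_n(x;\vec v)&=\sum g_m\big(f_0x;f_{|S_1|}(x;\vec v_{S_1}),\dots,f_{|S_m|}(x;\vec v_{S_m})\big),\\
\D[f_\bullet]_n\big((x,y);(v_1,w_1),\dots,(v_n,w_n)\big)&=f_{n+1}(x;\vec v,y)+\sum_{j=1}^nf_n(x;v_1,\dots,w_j,\dots,v_n).
\end{align*}
The first sum runs over the partitions of $\{1,\dots,n\}$ into non-empty blocks $S_1,\dots,S_m$. The Cartesian $k$-linear functor $\cE:\F[\bA]\to\bA$ given by $\cE(f_\bullet)=f_0$ satisfies $\cE(\partial^nf_\bullet)=f_n$. For every Cartesian $k$-differential category $\bX$ and Cartesian $k$-linear functor $\mathcal G:\bX\to\bA$, exactly one Cartesian $k$-differential functor $\mathcal G^\flat:\bX\to\F[\bA]$ satisfies $\cE\mathcal G^\flat=\mathcal G$, namely $\mathcal G^\flat(f)=(\mathcal G(\partial^nf))_n$.
\end{proposition}

A Cartesian $k$-differential category is \textbf{cofree} if it is isomorphic to some $\F[\bA]$. We write $\cN=(1_\bX)^\flat:\bX\to\F[\bX]$, so $\cN(f)=(\partial^nf)_n$. This is the unit of a monad with multiplication $\F[\cE]$, where $\F[\mathcal G]$ applies $\mathcal G$ termwise.

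\begin{theorem}\label{thm:lemay}\cite[Theorems 7.5 and 8.3]{L}
For a Cartesian $k$-differential category $\bX$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\bX$ is cofree;
\item $\bX$ has a $\D$-constant unit, is $\D$-constant complete, and is convenient in every degree;
\item $\cN$ has a retraction $\cR:\F[\bX]\to\bX$ with $\cR\circ\F[\cR]=\cR\circ\F[\cE]$.
\end{enumerate}
\end{theorem}

For parallel $k$-linear maps $a,b$ of $\bA$, put $(a|b)=(a,b\pi_1,0,0,\dots)$. We reserve the letter $s$ for $(1|0)$.

\begin{lemma}\label{lem:pairs}
In $\F[\bA]$:
\begin{enumerate}[(i)]
\item $f_\bullet\,(a|b)=(f_n(ax;b\vec v))_n$ and $(a|b)\,f_\bullet=(af_0,bf_1,bf_2,\dots)$.
\item The maps $(a|b)$ are $k$-linear, they add and compose entrywise, and $\D[(a|b)]=(b|b)\pi_1$.
\item $s$ is a $\D$-constant unit, $s\,\partial^nf_\bullet=(f_n,0,0,\dots)$, and $\F[\bA]$ is $\D$-constant complete.
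\item If $e$ is a natural idempotent of $\bA$, then $(e|e)$ is a $\D$-linear natural idempotent. If $e$ has a complement $\bar e$, then $(e|e)$ has the complement $(\bar e|\bar e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), for $n\geq1$, only the partition into singletons contributes to the first composite, and only the partition with one block to the second. Part (ii) follows from (i) and the formula for $\D$, and (iv) follows from (i) and (ii). For (iii), which is in \cite{L}, note that $\D[f_\bullet]=0$ forces $f_n=\cE(\partial^nf_\bullet)=0$ for $n\geq1$. So $s$ is a unit by (i). The distance between two sequences records the first term in which they differ, and this is a complete metric.
\end{proof}

\begin{definition}\label{def:ext}
Let $\bX$ have a $\D$-constant unit $\vs$. We say that $\bX$ \textbf{has linear extensions} if, for every map $h(c,x)$ that is $k$-linear in $x$, there is a map $h'(c,x)$ that is $\D$-linear in $x$ and satisfies $h'(c,\vs x)=h(c,\vs x)$.
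\end{definition}

\begin{lemma}\label{lem:unique}
Let $\bX$ be $\D$-constant complete. If $h(c,x)$ and $h'(c,x)$ are $\D$-linear in $x$ and $h(c,\vs x)=h'(c,\vs x)$, then $h=h'$.
\end{lemma}
\begin{proof}
Differentiating the hypothesis in $c$ gives $\partial_c^ih(c,\vs x;\vec c)=\partial_c^ih'(c,\vs x;\vec c)$. By $\D$-linearity, $\partial_c^i\partial_x^jh(c,x;\vec c;\vec x)$ equals $\partial_c^ih(c,x_1;\vec c)$ for $j=1$ and vanishes for $j\geq2$, and likewise for $h'$. So all mixed derivatives of $h$ and $h'$ agree once $\vs$ is applied to every argument. By \eqref{eq:mixed} and naturality, $\vs\,\partial^nh=\vs\,\partial^nh'$ for all $n$. Hence $h=h'$.
\end{proof}

The next lemma is a version in context of part of \cite[Proposition 4.1]{L}.

\begin{lemma}\label{lem:faaext}
$\F[\bA]$ has linear extensions.
\end{lemma}
\begin{proof}
Let $h(c,x)$ be a map of $\F[\bA]$ that is $k$-linear in $x$. The maps $a_i=\cE(\partial_c^ih)$ of $\bA$ are then $k$-linear in $x$. Let $H:C\times X\to Y$ be the map of $\F[\bA]$ assembled from
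\[H_{i,1}(c,x;\vec c;v)=a_i(c,v;\vec c),\qquad H_{i,j}=0\quad(j\neq1).\]
Put $h'(c,v)=\partial_xH(c,0;v)$. This is $\D$-linear in $v$, and $\cE(\partial_c^ih')(c,v;\vec c)=H_{i,1}(c,0;\vec c;v)=a_i(c,v;\vec c)$. Now apply $\partial_c^i\partial_x^j$ and then $\cE$ to the maps $h(c,sx)$ and $h'(c,sx)$. Since $\cE(s)=1$ and $\D[s]=0$, both give $a_i$ if $j=0$ and $0$ otherwise. By \eqref{eq:mixed} the two maps have the same terms.
\end{proof}

\section{The Relative Faà di Bruno Construction}\label{sec:rel}

Here we construct the categories that will turn out to be the retracts of the cofree ones. They are quotients of a simple kind, which we will meet again in Section \ref{sec:retract}.

\begin{lemma}\label{lem:quot}
Let $\bY$ be a Cartesian left $k$-linear category. Let $u_X:X\to X$ be $k$-linear maps that commute with projections and satisfy $ufu=fu$ for all maps $f$. Identify parallel maps $f$ and $g$ when $fu=gu$.
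\begin{enumerate}[(i)]
\item The quotient $\bY/u$ is a Cartesian left $k$-linear category. The quotient functor is Cartesian $k$-linear and sends $u$ to $1$.
\item Each map of $\bY/u$ has exactly one \textbf{normal} representative, meaning one with $f=fu$. A map is $k$-linear in a variable, or symmetric in some variables, if and only if its normal representative is.
\item If $\bY$ is a Cartesian $k$-differential category and $\D[u]=\pi_1$, then $\partial^n[fu](x;\vec v)=\partial^nf(ux;\vec v)$, and $\D$ descends to make $\bY/u$ a Cartesian $k$-differential category.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $f=1$ gives $uu=u$, so $fu$ is the only normal map identified with $f$. The identification respects tuples and linear combinations, and it respects composition because $gfu=(gu)(fu)$. All the axioms are equations, so (i) follows. An equation expressing $k$-linearity or symmetry holds in $\bY/u$ when it holds in $\bY$ with $u$ applied to each variable. As $u$ is $k$-linear, a normal map absorbs these occurrences of $u$, which proves (ii). The formula in (iii) follows from the chain rule by induction. It gives $\D[f]u=\D[fu]u$, so $\D$ respects the identification.
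\end{proof}

Let $e$ be a natural idempotent of $\bA$, and put $u=(e|1)$ in $\F[\bA]$. By Lemma \ref{lem:pairs}, $u$ is $k$-linear, commutes with projections, and has $\D[u]=\pi_1$. Moreover $uf_\bullet u=f_\bullet u$, because $ef_0e=f_0e$.

\begin{definition}\label{def:rel}
The \textbf{Faà di Bruno construction relative to $e$} is the Cartesian $k$-differential category $\F[\bA,e]=\F[\bA]/(e|1)$. We write $\cQ:\F[\bA]\to\F[\bA,e]$ for the quotient functor.
\end{definition}

So the maps of $\F[\bA,e]$ correspond to the sequences $f_\bullet$ with $f_n(ex;\vec v)=f_n(x;\vec v)$ for all $n$.

\begin{example}\label{ex:rel}
In each of the following cases $e$ is complemented.
\begin{enumerate}[(i)]
\item For $e=1$ we have $\F[\bA,1]=\F[\bA]$.
\item If $\bA$ is a $k$-linear category with finite biproducts, then $0$ is a natural idempotent and the normal sequences are the $(0|b)$. So $\F[\bA,0]$ is $\bA$ itself, with $\D[b]=b\pi_1$.
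\item Let $\bA$ consist of the polynomial maps $\bQ^n\to\bQ^m$ without constant term. Then $f_\bullet\mapsto\sum_n\frac1{n!}f_n(0;x,\dots,x)$ identifies $\F[\bA,0]$ with the category of reduced power series of \cite[Section 5]{IL}.
\item Let the objects of $\bA$ be pairs $(M,N)$ of $k$-modules, and let its maps be the functions $(x,y)\mapsto(f(x),g(x,y))$ with $g(x,0)=0$. Then $e(x,y)=(x,0)$ is a natural idempotent, and a map of $\F[\bA,e]$ has formal derivatives in all directions at each point of $M\times0$.
\end{enumerate}
\end{example}

\section{Taylor Coefficients and Primitives}

The coefficients $\vs\,\partial^nf=\partial^nf(\vs x;\vs\vec v)$ used in \cite{L} are too coarse for retracts: they all vanish in Example \ref{ex:rel}.(ii) and (iii). We therefore apply $\vs$ to the base point only, and determine when maps correspond bijectively to sequences of these finer coefficients. Throughout this section, $\bX$ is a Cartesian $k$-differential category with a $\D$-constant unit $\vs$.

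\begin{definition}
A \textbf{Taylor coefficient of degree $n$} is a map $h(c,x;\vec v):C\times X\times X^n\to Y$ that is $\vs$-invariant in $x$, and symmetric and $\D$-multilinear in $\vec v$. Each map $f(c,x)$ has Taylor coefficients
\[\T^x_nf(c,x;\vec v)=\partial_x^nf(c,\vs x;\vec v),\]
written $\T_nf$ when the context is empty. We say that:
\begin{enumerate}[(i)]
\item $f$ \textbf{realises} a Taylor coefficient $h$ of degree $n$ if $\T^x_mf=\delta_{mn}h$ for all $m$.
\item $\bX$ is \textbf{Taylor complete} if each hom-set is a complete metric space, where the distance from $f$ to $g$ is $2^{-n}$ for the least $n$ with $\T_nf\neq\T_ng$, and $0$ if there is no such $n$.
\item $\bX$ is \textbf{formal} if, for all $X$ and $Y$, the assignment $f\mapsto(\T_nf)_n$ is a bijection from $\bX(X,Y)$ to the set of sequences of Taylor coefficients $h_n:X\times X^n\to Y$.
\end{enumerate}
\end{definition}

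A formal category is Taylor complete, since a space of sequences is complete for this metric.

\begin{lemma}\label{lem:context}
Let $\bX$ be Taylor complete. A map $f(c,x)$ is determined by the maps $\T_n^xf$. If all of these are $\D$-linear in some variable of the context, then so is $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:mixed}, the coefficients of $f$ in the joint variable $(c,x)$ are sums of the maps $\T^c_i\T^x_jf$. This gives the first claim. The operations $\T^x_n$ commute with substitution and differentiation in the context. So, under the second hypothesis, both sides of the equation expressing $\D$-linearity of $f$ have the same image under every $\T_n^x$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\bX$ be $\D$-constant complete. A Taylor coefficient $h$ with empty context is determined by $\vs h$, and $\bX$ is Taylor complete.
\end{lemma}
\begin{proof}
We have $\vs h(x;\vec v)=h(x;\vs\vec v)$, and Lemma \ref{lem:unique} removes $\vs$ from the $v_i$ one at a time. In particular $\vs\,\partial^nf=\vs\,\T_nf$ determines $\T_nf$, so the two distances coincide.
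\end{proof}

\begin{definition}\label{def:prim}
A \textbf{closed form} is a map $\omega(c,x,w):C\times X\times X\to Y$ that is $\D$-linear in $w$ and satisfies $\partial_x\omega(c,x,w;v)=\partial_x\omega(c,x,v;w)$. We say that $\bX$ \textbf{has primitives} if for each closed form $\omega$ there is a map $g(c,x)$ with
\[\partial_xg(c,x;w)=\omega(c,x,w)\qquad\text{and}\qquad g(c,\vs x)=0.\]
\end{definition}

\begin{proposition}\label{prop:formal}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\bX$ is formal;
\item $\bX$ is Taylor complete and has primitives;
\item $\bX$ is Taylor complete and every Taylor coefficient, in every context, is realised.
\end{enumerate}
\end{proposition}
\begin{proof}
For $(i)\Rightarrow(ii)$, let $\omega$ be a closed form. Put $a_0=0$ and $a_{j+1}(c,x;\vec v,w)=\T^x_j\omega(c,x,w;\vec v)$. The map $a_{j+1}$ is symmetric in $\vec v$. For $j\geq1$, differentiating the closedness equation $j-1$ times shows that it is also symmetric in $v_1$ and $w$. So each $a_j$ is a Taylor coefficient of degree $j$. The maps $\T_i^ca_j$ therefore assemble to a sequence of Taylor coefficients on $C\times X$ with empty context. Let $g$ be the map with these coefficients, so that $\T^c_i\T^x_jg=\T^c_ia_j$ for all $i,j$. Lemma \ref{lem:context}, applied in the variable $c$, gives $\T^x_jg=a_j$. The case $j=0$ says that $g(c,\vs x)=0$. The other cases say that $\T^x_j[\partial_xg]=\T^x_j\omega$ for all $j$, so $\partial_xg=\omega$ by Lemma \ref{lem:context}.

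For $(ii)\Rightarrow(iii)$, we use induction on the degree, for all contexts at once. A coefficient of degree $0$ realises itself. Let $h(c,x;\vec v,w)$ have degree $n+1$. Moving $w$ into the context, we obtain a map $\omega(c,x,w)$ with $\T^x_m\omega=\delta_{mn}h$. It is $\D$-linear in $w$ by Lemma \ref{lem:context}. The $m$-th coefficient in $x$ of $\partial_x\omega(c,x,w;v)$ is $h(c,x;v_1,\dots,v_m,v,w)$ if $m+1=n$, and $0$ otherwise. This is symmetric in $v$ and $w$, so $\omega$ is closed, again by Lemma \ref{lem:context}. A primitive $g$ of $\omega$ has $\T^x_0g=0$ and $\T^x_{m+1}g=\T^x_m\omega=\delta_{mn}h$. Thus $g$ realises $h$.

For $(iii)\Rightarrow(i)$, injectivity is part of Taylor completeness. Given coefficients $h_n$, choose $g_n$ realising $h_n$. Then $\T_n[g_0+\dots+g_m]=h_n$ for all $m\geq n$. So the partial sums form a Cauchy sequence, whose limit has coefficients $h_n$.
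\end{proof}

\begin{corollary}\label{cor:rational}
Let $k$ be a $\bQ_{\geq0}$-algebra and let $\bX$ be Taylor complete. Then $\bX$ has primitives provided that
\begin{equation}\label{eq:eps}
\text{every object has an endomorphism $\varepsilon$ with $\vs+\varepsilon=1$ and $\vs\varepsilon=0$.}
\end{equation}
Condition \eqref{eq:eps} is automatic when $k$ is a $\bQ$-algebra.
\end{corollary}
\begin{proof}
From \eqref{eq:eps} we get $\D[\varepsilon]=\pi_1$ and $\varepsilon\vs=0$. For a Taylor coefficient $h$ of degree $n$, put $g(c,x)=\frac1{n!}h(c,x;\varepsilon x,\dots,\varepsilon x)$. Since $\partial_xh=0$, induction gives
\[\partial_x^mg(c,x;v_1,\dots,v_m)=\tfrac1{(n-m)!}\,h(c,x;v_1,\dots,v_m,\varepsilon x,\dots,\varepsilon x)\]
for $m\leq n$, and $\partial^m_xg=0$ for $m>n$. Substituting $\vs x$ for $x$ shows that $g$ realises $h$, and Proposition \ref{prop:formal} applies. Over a ring we can take $\varepsilon=1-\vs$.
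\end{proof}

\section{Characterisation of Retracts}\label{sec:retract}

This section proves the main theorem. One more notion is needed, which measures the failure of Lemma \ref{lem:unique} in a retract.

\begin{definition}\label{def:support}
A \textbf{linear support} of a $\D$-constant unit $\vs$ is a complemented $\D$-linear natural idempotent $\rho$ with $\rho\vs=\vs$ such that, for all maps $h,h'$ that are $\D$-linear in $x$,
\begin{equation}\label{eq:support}
h(c,\vs x)=h'(c,\vs x)\quad\Longrightarrow\quad h(c,\rho x)=h'(c,\rho x).
\end{equation}
Given a linear support, we put $\tau=\vs+\bar\rho$.
\end{definition}

\begin{lemma}\label{lem:tau}
There is at most one linear support $\rho$. Its complement $\bar\rho$ is $\D$-linear, and
\[\vs\bar\rho=\bar\rho\vs=0,\qquad\rho\tau=\vs\tau=\tau\vs=\vs,\qquad\bar\rho\tau=\tau\bar\rho=\bar\rho.\]
The maps $\tau$ are $k$-linear, commute with projections, and satisfy $\tau f\tau=f\tau$ for every $f$.
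\end{lemma}
\begin{proof}
Let $\rho'$ be another linear support. Taking $h=\rho'$ and $h'=1$ in \eqref{eq:support} gives $\rho'\rho=\rho$. Symmetrically $\rho\rho'=\rho'$, so $\rho=\rho'$ by naturality. Next, $\vs\bar\rho=\bar\rho\vs=\bar\rho\rho\vs=0$. With Lemma \ref{lem:idem}, this gives all the remaining claims except the last. For that one, naturality gives $\rho f\tau=f\rho\tau=f\vs\tau=\vs f\tau$, and so $f\tau=\rho f\tau+\bar\rho f\tau=\tau f\tau$.
\end{proof}

We begin by extracting internal structure from a retraction.

\begin{proposition}\label{prop:necessary}
If $\bX$ is a retract of a cofree Cartesian $k$-differential category, then $\cN:\bX\to\F[\bX]$ has a retraction. If $\cR$ is any retraction of $\cN$, then $\vs=\cR(s)$ is a complemented $\D$-constant unit with linear support $\rho=\cR(\vs|\vs)$, and $\bX$ is formal and has linear extensions.
\end{proposition}
\begin{proof}
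Let $\mathcal I:\bX\to\F[\bA]$ have a retraction $\mathcal S$. Let $\mathcal G=\cE\mathcal I\cE:\F[\bX]\to\bA$. Then $\cE\mathcal G^\flat\cN=\cE\mathcal I$, so $\mathcal G^\flat\cN=\mathcal I$ by Proposition \ref{prop:faa}. Hence $\mathcal S\mathcal G^\flat$ is a retraction of $\cN$.

Now let $\cR$ be any retraction of $\cN$. It is full and is the identity on objects, so it preserves natural idempotents and their complements. Thus $\vs=\cR(s)$ is a natural family of $\D$-constants, with complement $\cR(0|1)$. If $f$ is a $\D$-constant, then so is $\cN(f)$. Hence $\cN(f)s=\cN(f)$, and so $f\vs=f$. Therefore $\vs$ is a $\D$-constant unit. Note that $\cN(\vs)=(\vs|0)$.

Next we show that $\bX$ is formal. We have $\cR(\vs|1)=\cR\cN(\vs)+\cR(0|1)=1$. By Lemma \ref{lem:pairs}.(i), the sequence $(\T_nf)_n$ is the map $\cN(f)(\vs|1)$ of $\F[\bX]$. So $\cR$ sends it to $f$, and $f$ is determined by its coefficients. Conversely, let $h_\bullet$ be a sequence of Taylor coefficients of $\bX$ with empty context, regarded as a map of $\F[\bX]$. The map $\cN(h_n)$ is symmetric and $\D$-multilinear in $\vec v$. It is $(\vs|0)$-invariant in $x$, and hence $s$-invariant since $(\vs|0)s=(\vs|0)$. Thus $\cN(h_n)$ and $\T_n[h_\bullet]$ are Taylor coefficients in $\F[\bX]$, and both have zeroth term $h_n$. By Lemmas \ref{lem:pairs}.(iii) and \ref{lem:compare} they are equal. Applying $\cR$ gives $h_n=\T_n[\cR(h_\bullet)]$.

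If $h(c,x)$ is $k$-linear in $x$, then so is $\cN(h)$. By Lemma \ref{lem:faaext} it has a linear extension, and $\cR$ sends this to a linear extension of $h$.

Finally, $\rho=\cR(\vs|\vs)$ is a complemented $\D$-linear natural idempotent by Lemma \ref{lem:pairs}.(iv), and $\rho\vs=\cR(\vs|0)=\vs$. Let $h,h'$ satisfy the hypothesis of \eqref{eq:support}. The maps $\cN(h)(c,(\vs|\vs)x)$ and $\cN(h')(c,(\vs|\vs)x)$ are $\D$-linear in $x$. They agree when $sx$ is substituted for $x$, because $(\vs|\vs)s=\cN(\vs)$. So they are equal by Lemma \ref{lem:unique}, and applying $\cR$ gives $h(c,\rho x)=h'(c,\rho x)$.
\end{proof}

For the converse, we trade $\D$-multilinear maps for $k$-multilinear ones, which make sense without a differential combinator.

\begin{lemma}\label{lem:trade}
Let $\bX$ have a $\D$-constant unit with a linear support, be Taylor complete, and have linear extensions.
\begin{enumerate}[(i)]
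\item If $h(c,x)$ is $k$-linear in $x$, there is exactly one map $h^\sharp$ that is $\D$-linear in $x$ and satisfies $h^\sharp(c,\tau x)=h(c,\tau x)$.
\item The assignment $h\mapsto h(x;\tau\vec v)$ is a bijection from the Taylor coefficients $X\times X^n\to Y$ to the maps $g(x;\vec v)$ that are symmetric and $k$-multilinear in $\vec v$ and satisfy
\begin{equation}\label{eq:normal}
g(\vs x;\tau\vec v)=g(x;\vec v).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we first claim that $g(c,x)=h(c,\bar\rho x)$ is $\D$-linear in $x$. Put
\[l(c,v)=\partial_xg(c,0;v)=\partial_xh(c,0;\bar\rho v),\]
which is $\D$-linear in $v$. Differentiating $g(c,x+y)=g(c,x)+g(c,y)$ in $y$ at $0$ gives
\[\partial_xg(c,x;v)=l(c,v)=\partial_xl(c,x;v).\]
Also $g(c,\vs x)=0=l(c,\vs x)$, because $\bar\rho\vs=0$. So $g$ and $l$ have the same Taylor coefficients in $x$, and $g=l$ by Lemma \ref{lem:context}. This proves the claim. Now take a linear extension $h'$ of $h$ and put
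\[h^\sharp(c,x)=h'(c,\rho x)+h(c,\bar\rho x).\]
This is $\D$-linear in $x$, and $h^\sharp(c,\tau x)=h(c,\vs x)+h(c,\bar\rho x)=h(c,\tau x)$. For uniqueness, suppose two maps are $\D$-linear in $x$ and agree at $\tau x$. By Lemma \ref{lem:tau} they agree at $\vs x$ and at $\bar\rho x$. By \eqref{eq:support} they agree at $\rho x$, and hence at $x=\rho x+\bar\rho x$.

For (ii), the map $h(x;\tau\vec v)$ has the stated properties because $\tau$ is a $k$-linear idempotent. Applying uniqueness in (i) to one variable at a time, we see that a map that is $\D$-multilinear in $\vec v$ is determined by its value at $\tau\vec v$. This gives injectivity.

Uniqueness in (i) also shows that $(-)^\sharp$ commutes with linear combinations, and with substitution and differentiation in the context. Indeed, these operations preserve both defining properties of $h^\sharp$. So $(-)^\sharp$ preserves $k$-linearity, $\D$-linearity, and $\vs$-invariance in variables of the context. Given $g$, apply $(-)^\sharp$ to $v_1,\dots,v_n$ in turn. The result $h$ is $\vs$-invariant in $x$ and $\D$-multilinear in $\vec v$, and $h(x;\tau\vec v)=g(x;\tau\vec v)=g(x;\vec v)$. Permuting the $v_i$ in $h$ gives a map with the same properties, so $h$ is symmetric.
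\end{proof}

By Lemmas \ref{lem:tau} and \ref{lem:quot}, a linear support yields a Cartesian left $k$-linear category $\bX/\tau$, with quotient functor $\cP:\bX\to\bX/\tau$. Here $\cP(\vs)$ is a natural idempotent. It has complement $\cP(\bar\rho)$, because $\cP(\vs+\bar\rho)=1$ and $\vs\bar\rho=0$.

\begin{proposition}\label{prop:sufficient}
Let $\bX$ have a $\D$-constant unit with a linear support, be formal, and have linear extensions. Then the composite
\[\bX\xrightarrow{\ \cP^\flat\ }\F[\bX/\tau]\xrightarrow{\ \cQ\ }\F[\bX/\tau,\cP(\vs)]\]
is an isomorphism. In particular, $\bX$ is a retract of $\F[\bX/\tau]$.
\end{proposition}
\begin{proof}
The composite is a Cartesian $k$-differential functor that is the identity on objects, so it is enough to show that it is bijective on hom-sets. Take normal representatives for both quotients. This identifies the maps of the target with the sequences of maps $g_n(x;\vec v)$ of $\bX$ that are symmetric and $k$-multilinear in $\vec v$ and satisfy \eqref{eq:normal}. The composite then sends $f$ to
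\[\big(\partial^nf(\vs x;\tau\vec v)\big)_n=\big(\T_nf(x;\tau\vec v)\big)_n.\]
This is a bijection by formality and Lemma \ref{lem:trade}.(ii).
\end{proof}

It remains to see that every complemented idempotent gives a category of this kind.

\begin{proposition}\label{prop:relative}
Let $e$ be a complemented natural idempotent of $\bA$. Then $\F[\bA,e]$ has the $\D$-constant unit $\vs=\cQ(s)$ with linear support $\rho=\cQ(e|e)$, is formal, and has linear extensions.
\end{proposition}
\begin{proof}
Write $u=(e|1)$, so that $us=su=(e|0)$. Let $h(c,\vec v)$ be a map of $\F[\bA,e]$ that is $\D$-multilinear in $\vec v$. A \emph{lift} of $h$ is a map $\tilde h$ of $\F[\bA]$ that is $u$-invariant in $c$, is $\D$-multilinear in $\vec v$, and satisfies $\cQ(\tilde h)=h$. We claim that there is exactly one lift. Let $H(c,\vec y)$ be the normal representative of $h$, and consider
\[\partial_{y_1}\cdots\partial_{y_n}H(c,0,\dots,0;\vec v).\]
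This map is $u$-invariant in $c$ and $\D$-multilinear in $\vec v$. Its image under $\cQ$ is $h$, since $h$ is $\D$-multilinear. So it is a lift. Conversely, any lift $\tilde h$ has $H(c,\vec y)=\tilde h(c,u\vec y)$. Since $\D[u]=\pi_1$, the displayed expression then equals $\tilde h$. This proves the claim.

The family $\vs=\cQ(s)$ is natural and consists of $\D$-constants. Suppose that $f$ is normal and $\cQ(f)$ is a $\D$-constant. By Lemma \ref{lem:quot}.(iii), $\D[f]$ is a lift of $0$, so $\D[f]=0$. Hence $f=fs$, and $\vs$ is a $\D$-constant unit.

Being a retract of itself, $\F[\bA]$ is formal by Proposition \ref{prop:necessary}. If $f$ is normal, then $\T_nf(x;\vec v)=\partial^nf(usx;\vec v)$ is the lift of $\T_n[\cQ(f)]$. So the coefficients of $\cQ(f)$ determine those of $f$, and hence determine $f$. Conversely, let $h_n$ be Taylor coefficients in $\F[\bA,e]$ with empty context. By uniqueness, their lifts are symmetric in $\vec v$ and $s$-invariant in $x$. So $\tilde h_n=\T_nf$ for some $f$ and all $n$, which gives $h_n=\T_n[\cQ(f)]$. Thus $\F[\bA,e]$ is formal.

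If $h(c,x)$ is $k$-linear in $x$, then so is its normal representative. This has a linear extension by Lemma \ref{lem:faaext}, which $\cQ$ sends to a linear extension of $h$.

Finally, $\rho=\cQ(e|e)$ is a complemented $\D$-linear natural idempotent by Lemma \ref{lem:pairs}.(iv), and $\rho\vs=\cQ(su)=\vs$. If $h,h'$ satisfy the hypothesis of \eqref{eq:support}, then their lifts satisfy $\tilde h(c,sux)=\tilde h'(c,sux)$. As $su=(e|e)s$, Lemma \ref{lem:unique} gives $\tilde h(c,(e|e)x)=\tilde h'(c,(e|e)x)$. Now apply $\cQ$.
\end{proof}

Putting the three propositions together gives our main theorem.

\begin{theorem}\label{thm:main}
For a Cartesian $k$-differential category $\bX$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\bX$ is a retract of a cofree Cartesian $k$-differential category;
\item $\cN:\bX\to\F[\bX]$ has a retraction;
\item $\bX$ has a $\D$-constant unit with a linear support, is Taylor complete, and has linear extensions and primitives;
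\item $\bX\cong\F[\bA,e]$ for a Cartesian left $k$-linear category $\bA$ and a complemented natural idempotent $e$ of $\bA$.
\end{enumerate}
When these hold, $\cN$ has exactly one retraction $\cR$. It sends $f_\bullet$ to the only map $g$ such that
\begin{equation}\label{eq:R}
\partial^ng(\vs x;\tau\vec v)=f_n(\vs x;\tau\vec v)\qquad\text{for all }n.
\end{equation}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:formal}, being Taylor complete with primitives is the same as being formal. So Proposition \ref{prop:necessary} gives $(i)\Rightarrow(ii)\Rightarrow(iii)$, Proposition \ref{prop:sufficient} gives $(iii)\Rightarrow(i)$ and $(iii)\Rightarrow(iv)$, and Proposition \ref{prop:relative} gives $(iv)\Rightarrow(iii)$.

The maps $\vs$, $\rho$, and $\tau$ depend only on $\bX$. By formality and Lemma \ref{lem:trade}.(ii), exactly one $g$ satisfies \eqref{eq:R}. Let $\cR$ be any retraction of $\cN$. Since $\bar\rho$ is $\D$-linear, we have
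\[\cN(\bar\rho)=(\bar\rho|\bar\rho)=s\,\cN(\bar\rho)+(0|\bar\rho).\]
Applying $\cR$ gives $\bar\rho=\vs\bar\rho+\cR(0|\bar\rho)=\cR(0|\bar\rho)$. Therefore
\[\cR(\vs|\tau)=\cR(\vs|\vs)+\cR(0|\bar\rho)=\rho+\bar\rho=1.\]
By Lemma \ref{lem:pairs}.(i), equation \eqref{eq:R} says that $\cN(g)(\vs|\tau)=f_\bullet(\vs|\tau)$. Applying $\cR$ gives $g=\cR(f_\bullet)$.
\end{proof}

The last statement strengthens the uniqueness of algebra structures in \cite[Corollary 8.5]{L}, since it does not assume associativity.

\section{Characterisations of Cofreeness}\label{sec:cofree}

We now locate the cofree categories among the retracts, which sharpens both parts of Theorem \ref{thm:lemay}. We then treat the closed case, and finish by testing the hypotheses against examples.

\begin{theorem}\label{thm:cofree}
For a Cartesian $k$-differential category $\bX$, the following are equivalent:
\begin{enumerate}[(i)]
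\item $\bX$ is cofree;
\item $\bX$ has a $\D$-constant unit, is $\D$-constant complete, and has linear extensions and primitives;
\item $\bX$ is a retract of a cofree Cartesian $k$-differential category, and its linear support is $1$;
\item $\bX$ is a retract of a cofree Cartesian $k$-differential category, and a $\D$-linear map $l$ is zero whenever $la=0$ for all $\D$-constants $a$.
\end{enumerate}
If $k$ is a $\bQ_{\geq0}$-algebra, then having primitives can be replaced by \eqref{eq:eps}, both in (ii) and in Theorem \ref{thm:main}.(iii). If $k$ is a $\bQ$-algebra, it can be omitted from both.
\end{theorem}
\begin{proof}
Lemma \ref{lem:pairs}.(iii) and Theorem \ref{thm:main} give $(i)\Rightarrow(ii)$. Assume (ii). Then $1$ is a linear support by Lemma \ref{lem:unique}, and $\bX$ is Taylor complete by Lemma \ref{lem:compare}. So Theorem \ref{thm:main} gives (iii). For $(iii)\Rightarrow(iv)$, if $l\vs=0$ then $l=l\rho=0$ by \eqref{eq:support}.

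Assume (iv). The $\D$-linear map $\bar\rho$ satisfies $\bar\rho a=\bar\rho\vs a=0$ for every $\D$-constant $a$, so $\bar\rho=0$. Thus $\tau=\vs$ and $\cP(\vs)=1$. Proposition \ref{prop:sufficient} now gives $\bX\cong\F[\bX/\vs]$, which proves (i).

For the last claims, \eqref{eq:eps} is necessary by Proposition \ref{prop:necessary}, and it yields primitives by Corollary \ref{cor:rational} and Lemma \ref{lem:compare}.
\end{proof}

\begin{corollary}\label{cor:rel}
For a complemented natural idempotent $e$, the category $\F[\bA,e]$ is cofree if and only if $e=1$.
\end{corollary}
\begin{proof}
The linear support $\cQ(e|e)$ has normal representative $(e|e)$, while the identity has normal representative $(e|1)$.
\end{proof}

So, trivial cases aside, the categories in Example \ref{ex:rel}.(ii)--(iv) are retracts that are not cofree.

\begin{remark}\label{rem:assoc}
Let $\cR$ be a retraction of $\cN$, and consider the endomorphism $(s|s)$ of an object of $\F[\F[\bX]]$. The two sides of the law $\cR\circ\F[\cR]=\cR\circ\F[\cE]$ send it to $\cR(\vs|\vs)=\rho$ and $\cR(1|1)=1$. So these instances of the law already force $\bX$ to be cofree. The full law then follows from Theorem \ref{thm:lemay} and the uniqueness of $\cR$.
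\end{remark}

Following \cite{BEM}, a \textbf{Cartesian closed $k$-differential category} is a Cartesian $k$-differential category that is Cartesian closed, such that currying $\lambda:\bX(C\times X,Y)\to\bX(X,Y^C)$ is $k$-linear and satisfies $\D[\lambda f]=\lambda(\partial_xf)$. Since $\lambda$ is a bijection natural in $X$, a map $f(c,x)$ is $k$-linear or $\D$-linear in $x$ exactly when $\lambda f$ is $k$-linear or $\D$-linear, respectively.

\begin{theorem}\label{thm:closed}
Let $\bX$ be a Cartesian closed $k$-differential category that has a $\D$-constant unit and is $\D$-constant complete.
\begin{enumerate}[(i)]
\item $\bX$ is cofree if and only if it is convenient in infinitely many degrees.
\item If $k$ is a $\bQ_{\geq0}$-algebra, then $\bX$ is cofree if and only if it is convenient in at least one positive degree.
\item If $k$ is a $\bQ$-algebra, then $\bX$ is cofree if and only if
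\begin{equation}\label{eq:lift}
\text{every $k$-linear $\D$-constant equals $l\vs$ for some $\D$-linear map $l$.}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Theorems \ref{thm:lemay} and \ref{thm:cofree}. We prove that they are sufficient.

For (i), by Theorem \ref{thm:lemay} it is enough to show that convenience in degree $n+1$ implies convenience in degree $n$. Let $h:X\times X^n\to Y$ be a $\D$-constant that is symmetric and $k$-multilinear in its last $n$ variables. The evaluation map $\mathrm{ev}(y,z):Y\times Y^Y\to Y$ is $k$-linear in $z$, because $\lambda(\mathrm{ev})=1$. Hence $\beta(w,z)=\partial_y\mathrm{ev}(0,z;w)$ is $k$-bilinear. Let $\iota$ be the point of $Y^Y$ with $\mathrm{ev}(y,\iota)=y$. Differentiating this equation gives $\beta(w,\iota)=w$. On the object $X\times Y^Y$, define
\[H\big((x,z);(v_0,z_0),\dots,(v_n,z_n)\big)=\vs\sum_{i=0}^n\beta\big(h(x;v_0,\dots,\widehat{v_i},\dots,v_n),z_i\big),\]
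where the hat marks an omitted variable. This is a $\D$-constant that is symmetric and $k$-multilinear in the $n+1$ pairs. Choose $G(x,z)$ with $\vs\,\partial^mG=\delta_{m,n+1}H$, and put $f(x)=\partial_zG(x,0;\iota)$. Then
\[\vs\,\partial^mf(x;v_1,\dots,v_m)=\vs\,\partial^{m+1}G\big((x,0);(0,\iota),(v_1,0),\dots,(v_m,0)\big).\]
This is zero unless $m=n$. For $m=n$, only the summand $i=0$ of $H$ survives, and it equals $\vs\beta(h(x;\vec v),\iota)=h(x;\vec v)$. So $\bX$ is convenient in degree $n$.

Next, for any $k$, condition \eqref{eq:lift} gives linear extensions. Indeed, if $h(c,x)$ is $k$-linear in $x$, then $(\lambda h)\vs$ is a $k$-linear $\D$-constant, say $(\lambda h)\vs=l\vs$ with $l$ $\D$-linear. Then $\lambda^{-1}(l)$ is a linear extension of $h$. Together with Theorem \ref{thm:cofree}, this proves (iii).

For (ii), the proof of (i) shows that $\bX$ is convenient in degree $1$. Given a $k$-linear $\D$-constant $a$, choose $b$ with $\vs\,\partial^mb=\delta_{m1}a\pi_1$. Then $l(v)=\D[b](0;v)$ is $\D$-linear and $l\vs=\vs l=a$. So \eqref{eq:lift} holds. In the case $a=\vs$, the map $b$ satisfies $\vs b=0$, and $\vs+b$ is at distance $0$ from the identity. So \eqref{eq:eps} holds too, and Theorem \ref{thm:cofree} applies.
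\end{proof}

\begin{example}\label{ex:sharp}
The first three examples show that linear extensions, primitives, and completeness are each needed in Theorem \ref{thm:cofree}.(ii). The fourth shows that closedness is needed in Theorem \ref{thm:closed}. We write $k\text{-}\mathsf{POLY}$ for the Cartesian $k$-differential category of tuples of polynomials over $k$.
\begin{enumerate}[(i)]
\item Let $\bA$ consist of complex vector spaces and all functions between them. Form $\F[\bA]$ over $\mathbb C$, and then regard it as a Cartesian $\mathbb R$-differential category. It has a $\D$-constant unit, is $\D$-constant complete, and has primitives, since these conditions do not mention scalars. Let $\kappa:\mathbb C\to\mathbb C$ be conjugation. The map $(\kappa,0,0,\dots)$ is $\mathbb R$-linear. A linear extension of it would be $\D$-linear, hence $\mathbb C$-linear, and would have zeroth term $\kappa$. So there is none.

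\item Let $k=\mathbb Z/2$, and let $\bX$ consist of the maps $f$ of $\F[k\text{-}\mathsf{POLY}]$ with $\partial^2f(x;v,v)=0$. These include all $\D$-linear maps and all $\D$-constants, and they are closed under sums and tuples. They are closed under composition and $\D$ because
\begin{align*}
\partial^2[gf](x;v,v)&=\partial^2g\big(fx;\D[f](x;v),\D[f](x;v)\big)+\D[g]\big(fx;\partial^2f(x;v,v)\big),\\
\partial^2[\D[f]]\big((x,y);(v,w),(v,w)\big)&=\partial^3f(x;v,v,y)+2\,\partial^2f(x;v,w).
\end{align*}
Each term of the sequence $\partial^2f(x;v,v)$ depends on only finitely many terms of $f$, so $\bX$ is $\D$-constant complete.

Let $h(c,x)$ in $\bX$ be $k$-linear in $x$, with linear extension $h'$ in $\F[k\text{-}\mathsf{POLY}]$. By \eqref{eq:mixed}, we have $\partial^2h'((c,x);(a,v),(a,v))=\partial^2_ch'(c,x;a,a)$. This is $\D$-linear in $x$, and at $sx$ it equals $\partial_c^2h(c,sx;a,a)=0$. So it vanishes by Lemma \ref{lem:unique}, and $\bX$ has linear extensions.

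Now let $\mu(x,w)$ be the image under $\cN$ of the polynomial $xw$. It is symmetric and $\D$-bilinear, so it lies in $\bX$ and is a closed form. A primitive $g$ would have $\partial^2g(x;v,v)=\mu(v,v)\neq0$. So $\mu$ has no primitive in $\bX$.

\item Let $k=\bQ$, so that $k$-linear means additive. Regard $\F[\bQ\text{-}\mathsf{POLY}]$ as a structure in the countable first-order language of Cartesian $\bQ$-differential categories. By the Löwenheim--Skolem theorem, it has a countable elementary substructure $\bX$ containing the images $\mu_n(x;\vec v)$ under $\cN$ of the polynomials $v_1\cdots v_n$. Having a $\D$-constant unit, linear extensions, and primitives are first-order properties, so $\bX$ has them. Each $\mu_n$ is a non-zero Taylor coefficient, so $\bX$ has uncountably many sequences of Taylor coefficients. Hence $\bX$ is not formal, and is not even a retract of a cofree category. It follows that neither cofreeness nor being a retract can be expressed by first-order axioms.

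\item Let $k=\bQ$ and fix $n\geq2$. Let the objects of $\bA$ be pairs $(V,W)$ of finite-dimensional vector spaces. Let its maps be the functions $(v,w)\mapsto(av,bw+P(v))$, with $a,b$ linear and $P$ polynomial of degree at most $n$. Consider a map that is multilinear in $m\geq2$ of its variables. It vanishes whenever one of these variables is zero, which forces $a=b=0$. So it takes values in the second component and depends only on first components, and it is zero if $m>n$. In particular, substituting one such map into a multilinear variable of another gives zero.

By the formulas in Proposition \ref{prop:faa}, the sequences with $f_n=0$ therefore form a Cartesian $\bQ$-differential subcategory $\bX$ of $\F[\bA]$. It contains all $\D$-constants and all maps $(a|b)$, so it has a $\D$-constant unit and satisfies \eqref{eq:lift}. By Lemma \ref{lem:pairs}.(iii), it is $\D$-constant complete and convenient in every degree other than $n$. It is not convenient in degree $n$, as the $n$-linear map $v_1\cdots v_n$ from $(\bQ,0)$ to $(0,\bQ)$ shows. So $\bX$ is not cofree.
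\end{enumerate}
\end{example}

\end{document}
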